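\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\kod}{\overline\kappa}
\newcommand{\bK}{\overline K}
\newcommand{\bF}{\overline F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}

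\title[Characterization of affine $\SL_n(\ZZ)$-varieties]{Characterization of affine $\SL_n(\ZZ)$-varieties of non-negative logarithmic Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every dimension, the actions of $\SL_n(\ZZ)$, $n\ge3$, on complex affine varieties of non-negative logarithmic Kodaira dimension. On a subgroup of finite index, each such action is birationally a finite quotient of the product of a trivial action and a monomial action on a torus. The same holds for the arithmetic subgroups of any simply connected almost $\QQ$-simple group of $\QQ$-rank at least two. For $\SL_n(\ZZ)$ we deduce that there are exactly two such normal $n$-dimensional varieties with an infinite action, and that in the smooth case an infinite action is always visible on the second cohomology group.
\end{abstract}

\maketitle

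\section{Introduction and Main Results}

Varieties are irreducible and, unless stated otherwise, defined over $\CC$. How much of an affine variety $X$ can be read off from the group $\Aut(X)$? \name{Kraft} \cite{Kr17} showed that the ind-group $\Aut(\mathbb A^n)$ determines $\mathbb A^n$. \name{Regeta} \cite{Re22} proved the analogous statement, among normal varieties, for all normal affine $n$-dimensional $\SL_n$-varieties. Results for abstract isomorphisms followed, see \cite{CRX23,LRU23}.

These theorems rest on actions of the additive group, which force the logarithmic Kodaira dimension $\kod(X)$ to be $-\infty$. If $\kod(X)\ge0$, then neither $\CC^+$ nor $\SL_n$ acts non-trivially on $X$. Yet $\Aut(X)$ may contain large discrete groups, as the torus $(\CC^*)^n$ shows. This suggests replacing $\SL_n$ by its lattice and asking which affine varieties carry an action of $\SL_n(\ZZ)$. The question is part of the algebraic version of the Zimmer program, where the basic result is due to \name{Cantat} and \name{Xie} \cite{CX18}.

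\begin{theorem}[\cite{CX18}]
Let $n\ge3$. If a subgroup of finite index of $\SL_n(\ZZ)$ acts faithfully on a quasi-projective variety $X$, then $\dim X\ge n-1$, and equality implies $X\simeq\mathbb P^{n-1}$.
\end{theorem}

Birational actions of higher rank lattices on surfaces are described in \cite{Des06,Ca11,Zh26}. \name{Cantat} and \name{Zeghib} \cite{CZ12} treated compact K\"ahler manifolds whose dimension exceeds the rank of the lattice by at most one. All these results bound the dimension of the variety. In this paper we give a classification with no bound on the dimension, for all affine varieties with $\kod\ge0$.

The basic examples are as follows. A representation $\Gamma\to\GL_d(\ZZ)$ defines an action of $\Gamma$ on $T=(\CC^*)^d$ by group automorphisms, which we call \emph{monomial}. One can multiply $T$ by a variety $Y$ with trivial action and divide by a finite group commuting with $\Gamma$. For instance, $\SL_n(\ZZ)$ acts on
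\[
P_n=\{u_i^2-Dv_i^2=1,\ i=1,\dots,n\}\subset\mathbb A^{2n+1}
\]
through the group law of the Pell conic. The substitution $D=s^2$, $y_i=u_i+sv_i$ gives an equivariant morphism $\CC^*\times(\CC^*)^n\to P_n$ of degree two. Our main result says that every action arises in this way.

\begin{theorem}\label{main}
Let $G$ be a simply connected almost $\QQ$-simple algebraic group over $\QQ$ of $\QQ$-rank at least $2$, and let $\Gamma\subset G(\QQ)$ be an arithmetic subgroup. Let $X$ be an affine variety with $\kod(X)\ge0$, and let $\Gamma\to\Aut(X)$ be a homomorphism. Then there exist a subgroup $\Gamma'\subset\Gamma$ of finite index, an affine variety $Y$ with trivial $\Gamma'$-action, a torus $T$ with a monomial $\Gamma'$-action, and a dominant $\Gamma'$-equivariant morphism
\[
Y\times T\longrightarrow X
\]
such that $\CC(Y\times T)$ is a finite Galois extension of $\CC(X)$ whose Galois group commutes with $\Gamma'$.
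\end{theorem}

The variety $X$ may be singular, and no invariant measure, periodic point or dense orbit is assumed. The theorem applies, for example, to $\SL_n(\ZZ)$ for $n\ge3$, to $\operatorname{Sp}_{2g}(\ZZ)$ for $g\ge2$, and to their analogues over rings of integers. Its first consequence is a discrete counterpart of the list of $n$-dimensional $\SL_n$-varieties used in \cite{Re22}.

\begin{theorem}\label{ndim}
Let $\Gamma\subset\SL_n(\ZZ)$, $n\ge3$, be a subgroup of finite index which acts with infinite image on a normal affine variety $X$ with $\kod(X)\ge0$. Then $\dim X\ge n$. If $\dim X=n$, then $X$ is isomorphic to $(\CC^*)^n$ or to its quotient by the involution $t\mapsto t^{-1}$.
\end{theorem}

The second consequence is a topological obstruction, valid in every dimension.

\begin{theorem}\label{cohom}
Let $\Gamma\subset\SL_n(\ZZ)$, $n\ge3$, be a subgroup of finite index which acts with infinite image on a smooth affine variety $X$ with $\kod(X)\ge0$. Then $\Gamma$ acts with infinite image on $H^2(X,\CC)$, and $\dim H^2(X,\CC)\ge\binom n2$.
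\end{theorem}

The proof of Theorem \ref{main} has three parts. A unipotent subgroup $U\subset\Gamma$ is exponentially distorted, so it acts with polynomial growth of degrees. In Section \ref{sec:fib} we use Seshadri constants and a vanishing theorem to deduce that $U$ preserves a fibration on whose fibres it is linear. In Section \ref{sec:tori} we iterate this and show that the general orbit closures of $U$ are covered by tori. In Sections \ref{sec:der} and \ref{sec:proofs} we show that the Lie algebras of these tori are canonical, and we assemble them by means of the root system of $G$.

\begin{remark}
The case $\kod(X)=-\infty$ is not settled here. In particular, we do not prove that every action of $\SL_n(\ZZ)$ on an affine space virtually extends to $\SL_n$. Proposition \ref{fibration} does apply to affine spaces, but the base of the resulting fibration need not be affine, and our induction stops there.
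\end{remark}

\section{Preliminaries}

In Sections 2--4 the ground field $k$ is abstractly isomorphic to $\CC$. This includes the algebraic closure of any finitely generated extension of $\CC$. By $A$ we denote an \emph{affine domain}, i.e., a finitely generated $k$-algebra which is a domain, by $K$ its field of fractions, and by $N$ its dimension. Subfields contain $k$, and valuations are real valued and trivial on $k$. We often use that if $F$ is algebraically closed in $K$, then $K$ and $\bF$ are linearly disjoint over $F$.

\subsection{Logarithmic forms}
A \emph{volume form} is a non-zero element of $\bigwedge^N\Omega_{K/k}$. A \emph{pluriform} is a non-zero element $\eta$ of the $r$-th tensor power of this line, for some $r\ge1$. A valuation is \emph{divisorial} if it has the form $v=c\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal model of $K$. We put
\[
a_\eta(v)=c\,\bigl(1+\tfrac1r\ord_E\eta\bigr).
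\]

\begin{definition}
A pluriform $\eta$ is \emph{logarithmic on $A$} if $a_\eta(v)\ge0$ for all divisorial $v$, with strict inequality whenever $v\ge0$ on $A$.
\end{definition}

Let $V\to X$ be a resolution of singularities, and let $\overline V$ be a smooth completion with simple normal crossing boundary $D$. By definition, $\kod(X)\ge0$ means that $H^0(\overline V,r(K_{\overline V}+D))\ne0$ for some $r\ge1$. This finite-dimensional space does not depend on the choices, so $\Aut(X)$ acts on it (see \cite[Ch.~11]{Ii82}). Its non-zero elements are logarithmic on $\OO(X)$.

For $y=(y_1,\dots,y_d)$ we write $\dlog y=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}$.

\begin{lemma}\label{forms}
$(a)$ Let $A\subset A'$ be affine domains with $\Frac A'$ finite over $K$. A pluriform which is logarithmic on $A$ is logarithmic on $A'$.

$(b)$ Let $F$ be algebraically closed in $K$, and let $\eta$ be a volume form which is logarithmic on $A$. Write $\eta=\beta\wedge\eta_F$, where $\beta$ is a volume form of $F/k$ and $\eta_F$ is one of $K/F$. Then $\eta_F$ is logarithmic on the $\bF$-algebra $\bF A$.

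$(c)$ Let $K=F(y_1,\dots,y_d)$ be purely transcendental over $F$, and let $\eta=\beta\wedge\dlog y$ with $\beta$ a volume form of $F$. For a divisorial or trivial valuation $v$ of $F$ and $w\in\QQ^d$ put
\[
v_w\Bigl(\sum c_\lambda y^\lambda\Bigr)=\min_\lambda\bigl(v(c_\lambda)+\langle w,\lambda\rangle\bigr).
\]
If $v_w$ is non-trivial, then it is divisorial and $a_\eta(v_w)=a_\beta(v)$, where the right-hand side is $0$ for trivial $v$.
\end{lemma}

\begin{proof}
By the ramification formula, $a_\eta(v')=a_\eta(v'|_K)$ for every divisorial valuation $v'$ of a finite extension of $K$. This gives $(a)$. A divisorial valuation of $\bF K/\bF$ restricts to a multiple of the valuation of a divisor which dominates the base. The fibration is smooth at the generic point of this divisor, so $\eta$ and $\eta_F$ have the same order there. This gives $(b)$. Part $(c)$ holds because $v_w$ is toroidal and the form $\dlog$ of a torus has simple poles along all toric divisors.
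\end{proof}

\subsection{Polynomial growth}
Let $U$ be a finitely generated group, with word length $|\cdot|$ defined by a finite symmetric generating set.

\begin{definition}
An action of $U$ on $A$ has \emph{polynomial growth} if for every $f\in A$ and every valuation $v$ of $K$ there is a constant $C$ such that $v(\gamma f)\ge-C(1+|\gamma|)^C$ for all $\gamma\in U$.
\end{definition}

This property is inherited by any finitely generated group which acts through a homomorphism to $U$.

\begin{lemma}\label{growth}
$(a)$ Let a finitely generated group $\Gamma$ act on $A$, and let $U\subset\Gamma$ be a finitely generated subgroup with $|\gamma|_\Gamma=O(\log(1+|\gamma|_U))$. Then $U$ has polynomial growth on $A$.

$(b)$ Let $U$ act on a finite extension $A\subset A'$ of affine domains. If it has polynomial growth on $A$, then it has polynomial growth on $A'$.
\end{lemma}

\begin{proof}
$(a)$ Let $V\ni1$ be a finite-dimensional generating subspace of $A$. There is a $d$ with $sV\subset V^d$ for all generators $s$ of $\Gamma$. Hence $\gamma V\subset V^{d^{l}}$ for $l=|\gamma|_\Gamma$, and $d^l$ is polynomially bounded in $|\gamma|_U$.

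$(b)$ If $f^m+a_1f^{m-1}+\dots+a_m=0$, then $v(\gamma f)\ge\min_iv(\gamma a_i)/i$.
\end{proof}

\subsection{Arithmetic groups}\label{sec:arith}
Let $G$ and $\Gamma$ be as in Theorem \ref{main}. Let $\fg$ be the Lie algebra of $G$ over $\QQ$, with root spaces $\fg_\alpha$ relative to a maximal $\QQ$-split torus. For a unipotent $\QQ$-subgroup $H\subset G$, the group $\Gamma\cap H$ is finitely generated and nilpotent, and its Zariski dense subgroups are exactly those of finite index. For a nilpotent element $x\in\fg$ we put $U(x)=\Gamma\cap\exp(\QQ x)$. The group $\Gamma$ is finitely generated, and we use the following three theorems about it.

\smallskip
(A1) $|\gamma|_\Gamma=O(1+\log\|\gamma\|)$ for a matrix norm $\|\cdot\|$ \cite{LMR00}. Thus Lemma \ref{growth}$(a)$ applies to all unipotent subgroups of $\Gamma$.

(A2) Let $H^\pm$ be the unipotent radicals of two opposite minimal parabolic $\QQ$-subgroups. Subgroups of finite index of $\Gamma\cap H^+$ and of $\Gamma\cap H^-$ together generate a subgroup of finite index of $\Gamma$ \cite{Ti76,Ra92}. Hence so do subgroups of finite index of the groups $U(x)$, where $x$ runs through bases of the root spaces.

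(A3) $H^1(\Gamma',V)=0$ for every subgroup $\Gamma'\subset\Gamma$ of finite index and every finite-dimensional $\QQ[\Gamma']$-module $V$ \cite[Ch.~IX]{Ma91}. In particular, all these modules are semisimple, and $\Gamma'$ has finite abelianization.

\section{Invariant fibrations}\label{sec:fib}

The aim of this section is the following result.

\begin{proposition}\label{fibration}
Let $U$ act with polynomial growth on an affine domain $A$ of dimension $N\ge1$, and assume that some volume form $\eta$ is $U$-invariant up to constant factors. Then there is a $U$-stable subfield $F\subsetneq K$, algebraically closed in $K$, such that the $F$-algebra $FA$ is generated by a $U$-stable finite-dimensional $F$-subspace.
\end{proposition}

We need two lemmas. Fix a $k$-subspace $S\subset K$. An algebraically closed subfield $F\subset\bK$ is called \emph{good} if $\dim_FFS<\infty$. Its \emph{codimension} is $\trdeg(\bK/F)$. The first lemma is a linear version of the chain arguments of \name{Campana}, \name{Nadel} and \cite{KMM92}. A model-theoretic analogue appears in \cite{Ch12}.

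\begin{lemma}\label{good}
There is only one good subfield of maximal codimension.
\end{lemma}

\begin{proof}
Let $\UU\supset\bK$ be an algebraically closed field of infinite transcendence degree. By a \emph{point} we mean a $k$-embedding $x\colon\bK\to\UU$, and we denote its image by $K_x$. For an algebraically closed subfield $L\subset\UU$, let $\loc(x/L)$ be the smallest subvariety of $(\Spec A)_\UU$ which is defined over $L$ and contains $x$. It is irreducible of dimension $\trdeg(LK_x/L)$.

Let $\partial_1,\dots,\partial_N$ be the partial derivatives with respect to a transcendence basis $z_1,\dots,z_N$ of $\bK$. Let $J_x\subset\operatorname{Hom}_k(S,\UU)$ be the $\UU$-span of the maps $x\circ\partial^\beta$. A $k$-derivation $D$ of $\UU$ satisfies $D\circ x=\sum_iD(xz_i)\,x\circ\partial_i$, and the values $D(xz_i)$ can be prescribed arbitrarily. So $J_x$ is the smallest $\UU$-subspace which contains $x|_S$ and is stable under all such $D$. In particular, $J_x$ does not depend on the $z_i$, and $y|_S\in J_x$ implies $J_y\subset J_x$. Write $x\sim y$ if $J_x=J_y$. This equivalence relation is preserved by $\Aut(\UU/k)$.

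\emph{If $x$ and $y$ agree on a good subfield $F$, then $x\sim y$.} Indeed, choose the $z_i$ so that $F$ is the field of constants of $\partial_1,\dots,\partial_l$. Let $s_1,\dots,s_r$ be an $F$-basis of $FS$, with coordinate functions $c_j\colon S\to F$. By the Wronskian criterion, the $c_j$ are $\bK$-linear combinations of monomials in $\partial_1,\dots,\partial_l$. Hence $x\circ c_j\in J_x$, and $y|_S=\sum_jy(s_j)\,x\circ c_j\in J_x$. The claim follows by symmetry.

Let $d$ be the maximum of $\dim\loc(y/K_x)$ over all pairs $x\sim y$. We show that there is a good subfield of codimension $d$. Take a pair attaining the maximum and put $Z=\loc(y/K_x)$. We may assume that $y$ is the inclusion. Choose $\sigma\in\Aut(\UU/K_y)$ such that, for $x'=\sigma x$, the fields $K_{x'}$ and $K_x$ are algebraically independent over $K_y$. Then choose $\tau\in\Aut(\UU/K_{x'})$ such that, for $y'=\tau y$, the fields $K_{y'}$ and $K_x$ are algebraically independent over $K_{x'}$. We have $y'\sim x'\sim y\sim x$ and
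\[
\loc(y'/K_x)\supset\loc\bigl(y'/\overline{K_xK_{x'}}\bigr)=\sigma Z.
\]
By the maximality of $d$ this is an equality. Thus $\sigma Z$ is defined over $K_x\cap K_{x'}\subset K_y$. It follows that $Z=\sigma Z$ is defined over $F=K_x\cap K_y$. Therefore $F$ has codimension $d$, and $K_x$ and $K_y$ are algebraically independent, hence linearly disjoint, over $F$. Since $y|_S\in J_x$, the space $S$ lies in a finite-dimensional $K_x$-subspace of $\UU$. So $F$ is good.

Now let $F_1,F_2$ be good, and let $y$ still be the inclusion. Choose $x$ which agrees with $y$ on $F_1$, with $K_x$ independent of $K_y$ over $F_1$. Then $x\sim y$ and $\loc(y/K_x)=\loc(y/F_1)$, so $F_1$ has codimension at most $d$. Choose $y'$ which agrees with $y$ on $F_2$, with $K_{y'}$ independent of $K_xK_y$ over $F_2$. The variety $\loc(y'/K_x)$ has dimension at most $d$. It contains $\loc(y/F_2)$, hence $y$, and hence $\loc(y/K_x)=\loc(y/F_1)$. If $F_1$ and $F_2$ both have codimension $d$, then $\loc(y/F_1)=\loc(y/F_2)$. This variety is defined over $F_1\cap F_2$, which therefore also has codimension $d$. Thus $F_1=F_2$.
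\end{proof}

The \emph{Seshadri constant} $\varepsilon(D;x)$ of a nef divisor $D$ at a point $x$ of a smooth projective variety $Z$ is the largest $\varepsilon$ such that $\sigma^*D-\varepsilon E_x$ is nef. Here $\sigma$ is the blow-up of $x$ and $E_x$ its exceptional divisor. We use the following theorem of \name{Ein}, \name{K\"uchle} and \name{Lazarsfeld} \cite[Theorem 3.1]{EKL95}. \emph{Let $B\subset Z$ be a countable union of proper subvarieties and let $\alpha>0$. If $D^r\cdot Z'\ge(r\alpha)^r$ for all $r\ge1$ and all $r$-dimensional subvarieties $Z'\not\subset B$, then $\varepsilon(D;x)\ge\alpha$ for very general $x$.} We combine it with \name{Demailly}'s method of producing jets of adjoint divisors (see \cite[Proposition 1.3]{EKL95}).

\begin{lemma}\label{adjoint}
Let $X^\circ$ be a smooth quasi-affine model of $K$ with a regular, nowhere vanishing volume form $\eta$. Let $V\subset\OO(X^\circ)$ be a finite-dimensional subspace which contains $1$ and a transcendence basis of $K$, and put $v(V)=\min_{f\in V}v(f)$. For every integer $\alpha\ge1$ one of the following holds.

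$(a)$ There is a transcendence basis $f_1,\dots,f_N\in\OO(X^\circ)$ such that
\[
v(f_i)\ge\frac{N+2}{\alpha}\,v(V)-a_\eta(v)\quad\text{for all divisorial }v.
\]

$(b)$ There is an algebraically closed subfield $F_1\subset\bK$ of codimension one with $\dim_{F_1}F_1V\le(N\alpha)^N$.
\end{lemma}

\begin{proof}
Choose a smooth projective completion $Z$ of $X^\circ$, with simple normal crossing boundary, on which $V$ defines a morphism $\varphi$. Then $V\subset H^0(Z,D)$ is base point free for an effective divisor $D$ supported on the boundary. The divisor $D$ is nef and big, and $v(D)=-v(V)$.

Assume that $\varepsilon(D;x)\ge\alpha$ for some $x\in X^\circ$, and put $c=(N+2)/\alpha$. The $\QQ$-divisor
\[
c\,\sigma^*D-(N+1)E_x=\frac{N+1}{\alpha}(\sigma^*D-\alpha E_x)+\frac1\alpha\sigma^*D
\]
is nef and big, and its fractional part has simple normal crossing support. The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La04} gives
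\[
H^1\bigl(\sigma^*(K_Z+\lceil cD\rceil)-2E_x\bigr)=0.
\]
So the sections of $K_Z+\lceil cD\rceil$ generate the $1$-jets at $x$. They have the form $f\eta$ with $f\in\OO(X^\circ)$, and these functions $f$ therefore include a transcendence basis. Let $A_Z(v)$ be the log discrepancy of $v$ over $Z$. Since $Z$ with its reduced boundary is log canonical, we have $A_Z(v)\ge v(\lceil cD\rceil-cD)$. Hence
\[
v(f)+a_\eta(v)=a_{f\eta}(v)\ge A_Z(v)-v(\lceil cD\rceil)\ge-c\,v(D),
\]
which is $(a)$.

Otherwise put $e=(N\alpha)^N$. Let $B$ be any countable union of proper subvarieties which contains the boundary and the locus where $\varphi$ is not quasi-finite. By the theorem quoted above, there is a subvariety $Z'\not\subset B$ of some dimension $r\ge1$ with $D^r\cdot Z'<e$. Cut $Z'$ successively by $r-1$ members of $|V|$ through a point of $Z'\setminus B$, each time keeping a component through this point. As $D$ is nef, we obtain an irreducible curve $C\not\subset B$ with $D\cdot C<e$.

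The curves of $D$-degree less than $e$ form countably many algebraic families. Since $B$ was arbitrary, one of these families dominates $Z$. Take a dominating subfamily with base of dimension $N-1$, and embed the function field of its total space into $\bK$ over $K$. Let $F_1$ be the algebraic closure of the function field of the base. Then $F_1V$ consists of sections of a divisor of degree less than $e$ on a curve over $F_1$. This gives $(b)$.
\end{proof}

The next proof selects a doubling scale, in the spirit of \name{Gromov}'s and \name{Kleiner}'s arguments for groups of polynomial growth.

\begin{proof}[Proof of Proposition \ref{fibration}]
Let $X^\circ$ be the smooth locus of $\Spec A$ with the zeros and poles of $\eta$ removed. It is $U$-stable. Let $v_1,\dots,v_q$ be the orders along the boundary divisors of a simple normal crossing completion of $X^\circ$. Put $a=\max(0,a_\eta(v_1),\dots,a_\eta(v_q))$. Since $U$ multiplies $\eta$ by constants, $a_\eta(v_i\circ\gamma)\le a$ for all $\gamma\in U$. Consider the finite-dimensional spaces
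\[
V(m,t)=\{f\in\OO(X^\circ)\mid v_i(\gamma f)\ge-t\text{ for all $i$ and all $\gamma$ with }|\gamma|\le m\}.
\]
They decrease with $m$, and $sV(m+1,t)\subset V(m,t)$ for each generator $s$. Let $\tau(m)$ be the least positive integer $t$ such that $V(m,t)$ contains a transcendence basis of $K$. The function $\tau$ is non-decreasing and polynomially bounded.

We claim that there is a $U$-stable subspace $S\subset K$ which contains $1$ and a transcendence basis, and which has a good subfield of positive codimension. If $\tau$ is bounded by $t$, take $S=\bigcap_mV(m,t)$; then $k$ is good.

Assume that $\tau$ is unbounded. By the polynomial bound, there is an integer $R$ with $\tau(2m)\le R\tau(m)$ for infinitely many $m$. Put $\alpha=4R(N+2)$ and $e=(N\alpha)^N$. Choose such an $m$ so large that
\[
m>\binom{N+e}{N}\qquad\text{and}\qquad\frac{\tau(m)}4+a+1<\tau(m).
\]
Put $t=\tau(2m)$ and $V_j=V(j,t)$ for $m\le j\le2m$. Let $\mathcal D_j$ be the $\bK$-space of differential operators on $\bK$ of order at most $e$ which annihilate $V_j$. These spaces increase with $j$ and have dimension at most $\binom{N+e}{N}$. So $\mathcal D_j=\mathcal D_{j+1}$ for some $j<2m$. Extend each generator $s$ of $U$ to $\bK$. Then
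\[
s^{-1}\mathcal D_js\subset\mathcal D_{j+1}=\mathcal D_j.
\]
Consequently $\mathcal D_j$ annihilates the $U$-stable space $S=\sum_{\gamma\in U}\gamma V_j$.

Apply Lemma \ref{adjoint} to $V_j\supset V_{2m}$. In case $(a)$ we would find a transcendence basis in $V(m,t')$ for
\[
t'=\lceil(N+2)t/\alpha+a\rceil\le\tau(m)/4+a+1<\tau(m),
\]
which is impossible. So $(b)$ holds. Let $\theta$ be a non-zero $F_1$-derivation of $\bK$; its kernel is $F_1$. The Wronskian of a basis of $F_1V_j$ gives a monic operator in $\bK[\theta]$ of order at most $e$ which lies in $\mathcal D_j$. It annihilates $S$, so $\dim_{F_1}F_1S\le e$. The claim is proved.

Let $\bF\ne\bK$ be the good subfield of maximal codimension. By Lemma \ref{good}, it is stable under all extensions to $\bK$ of elements of $U$, and in particular under $\Gal(\bK/K)$. Hence $F=\bF\cap K$ is $U$-stable and algebraically closed in $K$, and $\bF$ is its algebraic closure. By linear disjointness, $FS$ has finite dimension over $F$.

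Let $Z$ be the normalization in $K$ of the projective $F$-variety $\operatorname{Proj}\bigoplus_{l\ge0}(FS)^l$. The group $U$ acts on $Z$ by semilinear automorphisms. Only finitely many prime divisors of $Z$ are poles of elements of $A$, and their sum $\Delta$ is $U$-stable. For large $l$, the space $FA\cap H^0(Z,l\Delta)$ has the required properties.
\end{proof}

\section{Actions without invariants}\label{sec:tori}

We call an automorphism of the Laurent ring $R=k[y_1^{\pm1},\dots,y_N^{\pm1}]$ \emph{triangular} if it multiplies each $y_i$ by a constant and a monomial in $y_1,\dots,y_{i-1}$.

\begin{lemma}\label{simple}
Let $U$ be a group of triangular automorphisms of $R$ which fixes no non-constant monomial. Then $0$ and $R$ are the only $U$-stable ideals, and $(\Frac R)^U=k$.
\end{lemma}

\begin{proof}
Write $R=R'[y^{\pm1}]$ with $y=y_N$. By induction, the lemma holds for $R'$. Let $I\ne0$ be a stable ideal, and let $d$ be the least degree of a non-zero element of $I\cap R'[y]$. The leading coefficients in degree $d$, together with $0$, form a stable ideal of $R'$. So $I$ contains a monic polynomial $f$ of degree $d$, and $f$ is unique. Thus $\gamma f=(\gamma y/y)^df$ for $\gamma\in U$. The constant term $f_0$ of $f$ is non-zero by the minimality of $d$. It generates a stable ideal of $R'$, so it is a unit. Then $f_0y^{-d}$ is an invariant multiple of a monomial. This forces $d=0$ and $I=R$.

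If $g\in\Frac R$ is invariant, then its ideal of denominators is stable, so $g\in R$. The proper ideal generated by $g-g(1,\dots,1)$ is stable, hence zero.
\end{proof}

The first half of the next proof is the classical construction of the Galois group of a linear difference equation.

\begin{lemma}\label{fibre}
In Proposition \ref{fibration}, assume in addition that $K^U=k$ and that $\eta$ is logarithmic on $A$. Then $\bF A=\bF[y_1^{\pm1},\dots,y_d^{\pm1}]$ is a Laurent ring, and $\eta_F\in\bF^*\dlog y$.
\end{lemma}

\begin{proof}
Let $e=(e_1,\dots,e_r)$ be an $F$-basis of a $U$-stable generating subspace of $FA$. It embeds $\Phi=\Spec FA$ into $\mathbb A^r_F$. Choose $l$ such that the ideal of $\Phi$ is generated by its part $I$ of degree at most $l$. Then $I$ is an $F$-point of a Grassmannian $\operatorname{Gr}$, and $p=(I,e)$ is a $K$-point of the $\GL_r$-variety $\operatorname{Gr}\times\mathbb A^r$. For $\gamma\in U$ we have $\gamma e=g_\gamma e$ with $g_\gamma\in\GL_r(F)$, and therefore $\gamma p=g_\gamma p$.

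Regard $p$ as a rational map from $\Spec A$, and let $Q$ be the closure of the union of the $\GL_r$-translates of its image. Invariant rational functions on $Q$ pull back injectively to $K^U=k$. By Rosenlicht's theorem $Q$ has an open orbit, and $p$ lies in it. So the points $(I,x)$, for general $x\in\Phi(\bF)$, lie in one orbit. Hence the identity component $H$ of the stabilizer of $I$ in $\GL_r(\bF)$ acts on $\Phi_{\bF}$ with a dense orbit. This action is faithful, because the $e_i$ are linearly independent.

By Lemma \ref{forms}$(b)$, the volume form $\eta_F$ is logarithmic on $\bF A$. In particular, it is regular on the smooth locus of $\Phi_{\bF}$. If $H$ contained the additive group, then $\Phi_{\bF}$ would contain a smooth open cylinder $Z\times\mathbb A^1$. A regular volume form on it has a pole of order at least $2$ along $Z\times\{\infty\}$, so it is not logarithmic. Thus $H$ is a torus, and $\bF A$ is the algebra of a finitely generated monoid $\Sigma$ which generates a lattice $\ZZ^d$.

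Write $\eta_F=f\dlog y$, where $f$ is a Laurent polynomial. Consider the valuations $v_w$, $w\ne0$, which extend the trivial valuation of $\bF$. By Lemma \ref{forms}$(c)$ we have $v_w(f)=a_{\eta_F}(v_w)\ge0$ for all of them, so $f$ is constant. Then $a_{\eta_F}(v_w)=0$, so no $w\ne0$ is non-negative on $\Sigma$. Hence $\Sigma=\ZZ^d$.
\end{proof}

\begin{proposition}\label{torus}
Let $U$ act on $A$ with polynomial growth. Assume that a volume form $\eta$, logarithmic on $A$, is invariant up to constant factors, and that $K^{U'}=k$ for all subgroups $U'\subset U$ of finite index. Then $A$ is contained in a Laurent ring $R$ of the same dimension, such that every element of a subgroup of finite index of $U$ extends to a triangular automorphism of $R$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $F$ be given by Proposition \ref{fibration}. By Lemma \ref{fibre}, the ring $\bF A$ is canonically graded by the lattice $\Lambda=(\bF A)^*/\bF^*$, which has rank $d\ge1$.

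Let $F'$ be the fixed field of the kernel of the action of $\Gal(\bF/F)$ on $\Lambda$. It is finite over $F$ and stable under all extensions to $\bF$ of elements of $U$. Hence an extension $\widetilde U$ of $U$ by $\Gal(F'/F)$ acts on $F'A$. By Hilbert's Theorem 90, $F'A$ is a $\Lambda$-graded Laurent ring over $F'$. The finitely many weights which occur in a $U$-stable generating subspace of $FA$ generate $\Lambda$ and are permuted by $\widetilde U$. After passing to a subgroup of finite index, we may thus assume that $\widetilde U$ acts trivially on $\Lambda$.

Let $A'$ be the $k$-algebra generated by the homogeneous components of the elements of $A$. It is a graded, $\widetilde U$-stable affine domain, and all weights occur in it. Its part $A'_0$ of degree zero is finitely generated; put $F_0=\Frac A'_0$. Choose non-zero homogeneous elements $y_1,\dots,y_d\in A'$ whose weights form a basis of $\Lambda$. Since the opposite of every weight occurs, a quotient of two elements of $A'$ of the same weight lies in $F_0$. So
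\[
A'\subset F_0[y_1^{\pm1},\dots,y_d^{\pm1}],\qquad\Frac A'=F_0(y_1,\dots,y_d),
\]
and the latter field is finite over $K$. We check that the induction hypothesis applies to $A'_0$, which has dimension $N-d$.

\emph{Invariants.} If an element of $F_0$ is fixed by a subgroup of finite index, then so are the coefficients of its minimal polynomial over $K$. Hence it lies in $k$.

\emph{Growth.} Extend a valuation $v$ of $F_0$ by the formula $v_0(\sum c_\lambda y^\lambda)=\min v(c_\lambda)$. For $f\in A$ with components $f_\lambda$ we have $v_0(\gamma f_\lambda)\ge v_0(\gamma f)$. This gives a polynomial lower bound for all elements of $A'$, and in particular for those of $A'_0$.

\emph{The form.} By Lemma \ref{fibre}, $\eta=\beta\wedge\dlog y$ for a volume form $\beta$ of $F_0$. Since $\gamma y_i/y_i\in F_0$, the form $\beta$ is invariant up to constant factors. Let $v$ be a divisorial valuation of $F_0$. By Lemma \ref{forms}$(a)$ and $(c)$, we have $a_\beta(v)=a_\eta(v_w)\ge0$ for every $w$. Suppose that $v\ge0$ on $A'_0$, and let $c_iy^{\lambda_i}$ be homogeneous generators of $A'$. Then $\sum n_iv(c_i)\ge0$ whenever $\sum n_i\lambda_i=0$ with integers $n_i\ge0$. By Farkas' lemma there is a $w\in\QQ^d$ with $v(c_i)+\langle w,\lambda_i\rangle\ge0$ for all $i$. Thus $v_w\ge0$ on $A'$, and $a_\beta(v)=a_\eta(v_w)>0$. So $\beta$ is logarithmic on $A'_0$.

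We obtain a Laurent ring $R_0\supset A'_0$. The triangular extensions to $R_0$ of the elements of a subgroup of finite index of $\widetilde U$ act on the graded ring
\[
R=R_0A'\subset(\Frac R_0)[y_1^{\pm1},\dots,y_d^{\pm1}],
\]
whose part of degree zero is $R_0$. They have no non-constant invariants in $R_0$, again by the argument with minimal polynomials. For $\lambda\in\Lambda$ the product $R_\lambda R_{-\lambda}$ is a non-zero stable ideal of $R_0$, so it equals $R_0$ by Lemma \ref{simple}. Since $R_0$ is factorial, $R_\lambda$ is generated by a unit of $R$. Choosing such units for a basis of $\Lambda$, we see that $R$ is a Laurent ring over $R_0$ on which the action is triangular.
\end{proof}

\section{A special space of derivations}\label{sec:der}

From now on $X$ is a complex affine variety with $\kod(X)\ge0$, $A=\OO(X)$ and $K=\CC(X)$. In this section $U$ is a finitely generated nilpotent group acting on $A$ with polynomial growth.

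The elements of $K$ with finite $U$-orbit form a subfield $K_U$. It is finitely generated, so it is fixed by a subgroup of finite index, and it is algebraically closed in $K$. Let $C_U\subset\bK$ be its algebraic closure. An element of $\bK$ belongs to $C_U$ if and only if the coefficients of its minimal polynomial over $K$ have finite orbits. In particular, an element which is fixed by some extension of each member of a subgroup of finite index belongs to $C_U$.

\begin{definition}
A \emph{$U$-chart} is a transcendence basis $y_1,\dots,y_d$ of $\bK$ over $C_U$ such that $A\subset C_U[y_1^{\pm1},\dots,y_d^{\pm1}]$, and such that every element of a subgroup of finite index of $U$ extends to a triangular $C_U$-automorphism of this ring.
\end{definition}

\begin{proposition}\label{chart}
A $U$-chart exists, and the $\QQ$-space
\[
\ft_U=\bigoplus_{i=1}^d\QQ\,y_i\frac{\partial}{\partial y_i}
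\]
of $C_U$-derivations of $\bK$ does not depend on the chart.
\end{proposition}

\begin{proof}
By the Lie--Kolchin theorem, we may assume, after passing to a subgroup of finite index, that $U$ preserves up to constant factors a pluriform which is logarithmic on $A$. Write it as $g\,\eta_0^{\otimes r}$, where $\eta_0$ is a volume form. Put $K_1=K(g^{1/r})$ and $\eta=g^{1/r}\eta_0$. An extension $\widetilde U$ of $U$ by a finite group acts on the integral closure $A_1$ of $A$ in $K_1$, and it multiplies $\eta$ by constants. By Lemmas \ref{forms}$(a)$ and \ref{growth}$(b)$, the form $\eta$ is logarithmic on $A_1$ and the growth is polynomial. A subgroup of finite index of $\widetilde U$ fixes $C_U\cap K_1$, and hence acts $C_U$-linearly on $C_UA_1$. By Lemma \ref{forms}$(b)$, Proposition \ref{torus} applies to this action with $k=C_U$. Embedding the resulting Laurent ring into $\bK$, we get a $U$-chart.

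Let $\widehat U\subset\Aut(\bK)$ be the group of all extensions of elements of $U$. It acts on the $\QQ$-vector space $\bK^*/C_U^*$. Let $\mathcal M$ be the sum of all finite-dimensional $\widehat U$-stable subspaces. It suffices to show that $\mathcal M$ is spanned by $y_1,\dots,y_d$. For then $\ft_U$ is the space of those $C_U$-derivations $\theta$ for which $\theta(z)/z\in\QQ$ whenever the class of $z$ lies in $\mathcal M$.

In a subgroup of finite index of $\widehat U$, every element has the form $\sigma\circ\widehat\gamma$, where $\sigma\in\Gal(\bK/K)$ and $\widehat\gamma$ restricts to a triangular automorphism. Such an element maps $y_i$ into the span of the finitely many conjugates of $y_1,\dots,y_d$ over $K$. So $y_i\in\mathcal M$.

Conversely, let $P\subset\mathcal M$ be finite-dimensional and $\widehat U$-stable. Let $L=C_U(y_1,\dots,y_d)$, and let $T$ be the torus over $C_U$ with coordinates $y_i$. The kernel of the action of $\Gal(\bK/L)$ on $P$ defines a finite extension $L'$ of $L$, which is stable under all $\widehat\gamma$ as above. Let $T'$ be the normalization of $T$ in $L'$. The branch divisor of $T'\to T$ is stable, so it is empty by Lemma \ref{simple}. By purity, $T'\to T$ is \'etale, hence an isogeny of tori.

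Taking norms over $L'$, we see that every element of $P$ has a non-zero multiple which is represented by some $z\in L'$. Only finitely many prime divisors of $T'$ occur in the divisors of all such $z$. Their image in $T$ is stable, hence empty. So these $z$ are units on $T'$, and $P$ lies in the span of the $y_i$.
\end{proof}

The following properties are now immediate. The elements of $\ft_U$ commute, and their common kernel is $C_U$. Every element of $A$ is a sum of common eigenvectors of $\ft_U$ in $\bK$ with rational eigenvalues. Finally, if $\varphi\in\Aut(\bK)$ extends an automorphism $g$ of $A$, then
\begin{equation}\label{conj}
\varphi\,\ft_U\,\varphi^{-1}=\ft_{gUg^{-1}}.
\end{equation}

\begin{lemma}\label{sum}
If $U'\subset U$ is a subgroup, then $\ft_{U'}\subset\ft_U$. If subgroups $U_1,\dots,U_s$ generate a subgroup of finite index of $U$, then $\ft_U=\ft_{U_1}+\dots+\ft_{U_s}$.
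\end{lemma}

\begin{proof}
Fix a $U$-chart $y$, put $M=\ZZ^d$, and identify $\ft_U$ with $\operatorname{Hom}(M,\QQ)$. The sublattice
\[
M(U')=\{m\in M\mid y^m\in C_{U'}\}
\]
is saturated. We show that $\ft_{U'}$ is its annihilator.

Let $C'\subset C_{U'}$ be the algebraic closure of the field generated over $C_U$ by the $y^m$ with $m\in M(U')$. These monomials have finite orbits under the group of triangular extensions of elements of $U'$. So a subgroup $H$ of finite index of this group fixes them. Let $y'$ be the monomials given by a basis of a complement of $M(U')$. Then $H$ acts $C'$-linearly on the Laurent ring over $C'$ in the variables $y'$, and this ring contains $A$. Since $H$ is unipotent on $M/M(U')$, the action is triangular for a suitable basis.

A monomial in $y'$ which is fixed by a subgroup of finite index of $H$ lies in $C_{U'}$, and so is constant. By Lemma \ref{simple}, we get $K_{U'}\subset C'$, i.e., $C'=C_{U'}$. Thus $y'$ is a $U'$-chart, and $\ft_{U'}$ is the annihilator of $M(U')$.

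As $U$ is finitely generated and nilpotent, any subgroups of finite index of $U_1,\dots,U_s$ still generate a subgroup of finite index of $U$. Hence $\bigcap K_{U_i}=K_U$ and $\bigcap C_{U_i}=C_U$. Therefore $\bigcap M(U_i)=0$, and the annihilators of the $M(U_i)$ span $\ft_U$.
\end{proof}

\section{Actions of arithmetic groups}\label{sec:proofs}

Let $\Gamma$ act on $X$ as in Theorem \ref{main}. By (A1), the previous section applies to the unipotent subgroups of $\Gamma$. For nilpotent $x\in\fg$ put $\ft(x)=\ft_{U(x)}$, and let
\[
\ft=\sum_\alpha\sum_{x\in\fg_\alpha}\ft(x).
\]
The next proposition is the main use of the rank assumption. The idea of avoiding pairs of opposite roots is familiar from groups graded by root systems \cite{EJK17}.

\begin{proposition}\label{commute}
The space $\ft$ is finite-dimensional over $\QQ$, and its elements commute. There is a subgroup $\Gamma_0\subset\Gamma$ of finite index such that all extensions to $\bK$ of elements of $\Gamma_0$ normalize $\ft$.
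\end{proposition}

\begin{proof}
Suppose that $x_1,\dots,x_s$ generate the Lie algebra $\mathfrak h$ of a unipotent $\QQ$-subgroup $H$. Then the groups $U(x_i)$ generate a subgroup of finite index of $\Gamma\cap H$. By Lemma \ref{sum},
\begin{equation}\label{sub}
\ft(x)\subset\ft(x_1)+\dots+\ft(x_s)=\ft_{\Gamma\cap H}\quad\text{for all }x\in\mathfrak h.
\end{equation}
This applies to root vectors whose roots lie in an open half-space. Applied to a basis of $\fg_\alpha$, it shows that $\dim\ft<\infty$.

Fix a root $\alpha$. We claim that $\ft$ is spanned by the $\ft(y)$ with $y\in\fg_\beta$ and $\beta\notin\QQ\alpha$. Let $\mathfrak a$ be the sum of these root spaces, and let $\mathfrak l$ be the sum of the remaining weight spaces of $\fg$. Since $[\mathfrak l,\mathfrak a]\subset\mathfrak a$, the space $\mathfrak a+[\mathfrak a,\mathfrak a]$ is an ideal. It is non-zero because the $\QQ$-rank is at least $2$, so it equals $\fg$. Let $\delta\in\QQ\alpha$ be a root and $x\in\fg_\delta$. Then $x=\sum_i[y_i,z_i]$ with $y_i\in\fg_{\beta_i}$, $z_i\in\fg_{\delta-\beta_i}$ and $\beta_i\notin\QQ\alpha$. The roots $\beta_i$ and $\delta-\beta_i$ are linearly independent. Applying \eqref{sub} twice, we get
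\[
\ft(x)\subset\sum_i\ft([y_i,z_i])\subset\sum_i\bigl(\ft(y_i)+\ft(z_i)\bigr),
\]
which proves the claim.

Now let $x\in\fg_\alpha$ and $y\in\fg_\beta$ with $\beta\notin\QQ\alpha$. By \eqref{sub}, $\ft(x)$ commutes with $\ft(y)$. By the claim it commutes with all of $\ft$, so $\ft$ is commutative. If $\varphi$ extends $\gamma\in U(x)$, then \eqref{conj} and \eqref{sub} give
\[
\varphi\,\ft(y)\,\varphi^{-1}=\ft(\operatorname{Ad}(\gamma)y)\subset\ft(x)+\ft(y).
\]
So $\varphi$ normalizes $\ft$. Let $\Gamma_0$ be generated by the groups $U(x)$ for all root vectors $x$. It has finite index by (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a grading.} Choose a basis $\theta_1,\dots,\theta_s$ of $\ft$ from the spaces $\ft(x)$. Let $B_i\subset\bK$ be the sum of the eigenspaces of $\theta_i$ with rational eigenvalues. Each $B_i$ contains $A$ and is $\ft$-stable. The commuting operators $\theta_i$ are diagonalizable on $\bigcap B_i$. So every element of $A$ is a finite sum of common eigenvectors of $\ft$.

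Let $A'\subset\bK$ be generated by these components of the elements of $A$. It is an affine domain, graded by a lattice $\Lambda\subset\operatorname{Hom}(\ft,\QQ)$ which its weights generate. By Proposition \ref{commute}, it is stable under all extensions of elements of $\Gamma_0$. In particular, $L=\Frac A'$ is a finite Galois extension of $K$. We have $L=F(y_1,\dots,y_d)$, where $F$ is the field of homogeneous elements of weight zero, and where the $y_i$ are homogeneous with weights forming a basis of $\Lambda$. The $y_i$ are algebraically independent over $F$.

\emph{Step 2: lifting the action.} The field $F$ is stable under $\Gal(L/K)$, so it is finite over $F\cap K$. It is annihilated by $\ft$, so $F\cap K\subset K_{U(x)}$ for every root vector $x$. By (A2), a subgroup of finite index of $\Gamma_0$ fixes $F\cap K$.

Let $\widetilde\Gamma\subset\Aut(A')$ be the group of all extensions of elements of $\Gamma_0$. It is finitely generated and acts on $F$ through a finite group. A finitely generated group of automorphisms of an affine variety is residually finite \cite{BL83}. Hence some subgroup of finite index of $\widetilde\Gamma$ fixes $F$, centralizes $\Gal(L/K)$ and meets it trivially. This subgroup acts faithfully on $K$. We thus obtain an action on $A'$ of a subgroup $\Gamma'\subset\Gamma$ of finite index, which extends the given action, fixes $F$ and commutes with $\Gal(L/K)$.

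\emph{Step 3: removing the translations.} Extend this action $\bF$-linearly to $\bF L$. It preserves the group $H=\{c\,y^\lambda\mid c\in\bF^*,\ \lambda\in\Lambda\}$. Since $\Gamma'$ is finitely generated, the $y_i$ generate a finite-dimensional submodule of $H\otimes\QQ$. By (A3), the map $H\otimes\QQ\to\Lambda\otimes\QQ$ therefore has an equivariant section. As $\bF^*$ is divisible, we can multiply the $y_i$ by elements of $\bF^*$ so that all quotients $\gamma(y^\lambda)/y^{\gamma\lambda}$ become roots of unity. By finite generation, their orders divide some integer $e$. Then $\Gamma'$ permutes the finite set $\{y_1^e=\dots=y_d^e=1\}$. Replace $\Gamma'$ by the stabilizer of the point $(1,\dots,1)$. Now $\gamma(y^\lambda)=y^{\gamma\lambda}$ for all $\gamma\in\Gamma'$.

Let $F_1\subset\bF$ be a finite Galois extension of $F\cap K$ which contains $F$ and the scalars just used. Then $F_1L=F_1(y_1,\dots,y_d)$ is Galois over $K$. Its Galois group $W$ commutes with $\Gamma'$, since it does so on $F_1$ and on $L$. Choose a finitely generated $\CC$-algebra $B$ with $\Frac B=F_1$ and $A\subset B[y_1^{\pm1},\dots,y_d^{\pm1}]$. The theorem holds with $Y=\Spec B$ and $T=\Spec\CC[\Lambda]$.
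\end{proof}

In the two remaining proofs we keep this notation, and $\Gamma$ has finite index in $\SL_n(\ZZ)$ and infinite image in $\Aut(X)$. Every finite-dimensional complex representation of $\Gamma'$ agrees on a subgroup of finite index with an algebraic representation of $\SL_n$ \cite[\S16]{BMS67}. In particular, it has dimension at least $n$ if its image is infinite.

Let $V\subset\Lambda\otimes\QQ$ be the sum of the irreducible $\Gamma'$-submodules with infinite image, and put $M=V\cap\Lambda$. Then $V\ne0$, and neither $V$ nor its dual has a non-zero vector with finite orbit. The group $W$ normalizes $\ft$, so for $w\in W$ we have
\[
w(y^\lambda)=c_w(\lambda)\,y^{w\lambda},
\]
where $c_w\colon\Lambda\to F_1^*$ is a homomorphism. Since $w$ commutes with $\Gamma'$, it preserves $M$, and $c_w$ is $\Gamma'$-invariant. Hence $c_w(M)$ consists of roots of unity.

\begin{proof}[Proof of Theorem \ref{ndim}]
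We have $\dim X\ge\dim V\ge n$. Assume that $\dim X=n$. Then $Y$ is a point, $M=\Lambda$, and the image of $\Gamma'$ in $\GL(\Lambda)\simeq\GL_n(\ZZ)$ has finite index. So $W$ acts on $\Lambda$ by $\pm1$. The quotient of $T$ by the translations in $W$ is again a torus. Hence $T/W$ is one of the two varieties in the statement. It remains to show that the birational morphism $T/W\to X$ is an isomorphism.

Every infinite closed $\Gamma'$-stable subset $Z\subset T$ equals $T$. Indeed, $Z$ is uncountable, so it contains a point $t$ with a coordinate $t_j$ of infinite order. Applying powers of elementary matrices, we see that $Z$ contains all points with $j$-th coordinate $t_j$. Repeating the argument with another coordinate gives $Z=T$.

The locus where $T\to X$ is not quasi-finite is a proper closed stable subset without isolated points, so it is empty. By Zariski's Main Theorem, $T/W\to X$ is an open immersion. If it is not surjective, then the complement of this affine open subset contains a prime divisor, which has a finite $\Gamma'$-orbit. An extension of its valuation to $\CC(T)$ defines a linear form on $\Lambda$ with finite orbit, and this form must vanish. So the valuation is non-negative on $\OO(T/W)$ and has its center in $T/W$, a contradiction.
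\end{proof}

\begin{proof}[Proof of Theorem \ref{cohom}]
Let $X'$ be the normalization of $X$ in $F_1L$. The finitely many prime divisors of $X'$ which occur in the divisors of the $y^\lambda$, $\lambda\in M$, are permuted by $\Gamma'$. Each of them defines a non-zero linear form on $M$ with finite orbit, so there are none. Thus these $y^\lambda$ are units on $X'$.

The map $\lambda\wedge\mu\mapsto\dlog y^\lambda\wedge\dlog y^\mu$ embeds $\bigwedge^2V_\CC$ into the space of $2$-forms on $X'$, equivariantly for $\Gamma'\times W$. The $W$-invariant forms descend to regular forms on $X$. They have at most logarithmic poles on a simple normal crossing completion of $X$, since this can be checked in codimension one after a finite cover. Such forms inject into cohomology by \cite[3.2.13--3.2.14]{Del71}. So we have a $\Gamma'$-equivariant embedding
\[
\Bigl(\bigwedge\nolimits^2V_\CC\Bigr)^W\hookrightarrow H^2(X,\CC).
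\]

Write $V_\CC=\bigoplus_\rho V_\rho\otimes\rho$, where $\rho$ runs through the irreducible representations of $W$ and the $V_\rho$ are $\Gamma'$-modules. Choose $\rho$ with $V_\rho\ne0$. Then $V_{\rho^*}\ne0$ too, because $V$ is rational. Both modules have infinite image, and so have dimension at least $n$. The space of invariants above contains $\bigwedge^2V_\rho$ if $\rho$ is orthogonal, $\operatorname{Sym}^2V_\rho$ if $\rho$ is symplectic, and $V_\rho\otimes V_{\rho^*}$ if $\rho\not\simeq\rho^*$. Each of these spaces has dimension at least $\binom n2$.

Since $n\ge3$, an element of $\Gamma'$ which acts trivially on such a space is a scalar on $V_\rho$. Only finitely many scalars occur, because the determinant of $V_\rho$ has finite image by (A3). Therefore $\Gamma'$ acts on $H^2(X,\CC)$ with infinite image.
\end{proof}

\end{document}
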